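# Majority votes and cluster volumes for the Gaussian free field on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz, Prévost and Rodriguez proved that, for $d=3,4,5$, the largest critical cluster of the metric graph Gaussian free field in a box of side $r$ in $\mathbb Z^d$ has volume of order $r^{\frac{d+2}2}$, and that the volume of the cluster of the origin has a tail of order $n^{-\frac{d-2}{d+2}}$. We give a proof of about one page. It starts from the same one-arm estimate, and otherwise uses only the independence of cluster signs, the arcsine formula and the FKG inequality. The idea is that the sum of the signs of the field in a ball is too large to be produced by small clusters. A conditional version of this idea gives their near-critical lower bound. Together, the two arguments cover all the graphs they consider, without random interlacements.

## 1 Introduction

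Few percolation models have critical exponents that can be computed between the planar case and the mean-field regime. One of them is formed by the level sets of the Gaussian free field on a metric graph, introduced by Lupu [14]. Its two-point function is explicit, the law of the capacity of a cluster is known [8, 9], and its one-arm probability on $\mathbb Z^d$ is of order $r^{-\frac{d-2}2}$ when $d=3,4,5$ [3, 10]; see [13] for a recent proof. This article concerns the step from the one-arm estimate to the volume of clusters.

We begin with $\mathbb Z^d$ and postpone general graphs to Section 2. Let $\varphi$ be the Gaussian free field on the metric graph of $\mathbb Z^d$, and let $\mathcal K^a$ be the cluster of the origin in $\{\varphi\ge a\}$. The critical level is $a=0$. The volume $|K|$ of a set $K$ is its number of vertices. We write $M_r^a$ for the largest volume of a cluster of $\{\varphi\geq a\}$ restricted to the ball of radius $r$. The following is the main theorem of Drewitz, Prévost and Rodriguez [11, Theorem 1.1].

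**Theorem 1.1.** *Let $d\in\{3,4,5\}$. There are $c,C\in(0,\infty)$ such that, for all $n,r\ge1$ and $1\le t\le r^{\frac{d+2}2}$,*
$$cn^{-\frac{d-2}{d+2}}\le \mathbb P(|\mathcal K^0|\ge n)\le Cn^{-\frac{d-2}{d+2}},\tag{1.1}$$
$$\mathbb P\big(t^{-1}r^{\frac{d+2}2}\le M_r^0\le t\,r^{\frac{d+2}2}\big)\ge1-Ct^{-c}.\tag{1.2}$$

The exponent in (1.2) was predicted by Werner [17]. Cai and Ding obtained (1.1) independently in their work on quasi-multiplicativity [4], and determined the volume growth of the incipient infinite cluster in [5]. Finer descriptions of large clusters have since been given in [12], and the method of [11] is the starting point for the study of slabs in [18].

We also reprove the off-critical result [11, Theorem 1.3].

**Theorem 1.2.** *Let $d\in\{3,4,5\}$. There are $c,C\in(0,\infty)$ such that, for all $a\in[-1,1]$ and $n\ge1$,*
$$\mathbb P(n\le|\mathcal K^a|<\infty)\ge c\,\mathbb P(|\mathcal K^0|\ge n)\exp\big\{-C|a|^{\frac{d+2}d}n^{\frac{d-2}d}\big\}.$$

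Let us explain the proofs. The upper bounds in Theorem 1.1 are moment computations, and the work lies in the lower bounds. In [11] a large cluster is constructed. Second moment estimates produce a cluster of large capacity, called a hub. Random interlacements attach many other clusters to it at a negative level, and an entropy inequality moves the result to the desired level. Further arguments join it to the origin and raise its probability.

Our proof of Theorem 1.1 constructs nothing. Let each vertex $x$ of a ball of radius $r$ cast the vote $\operatorname{sgn}\varphi_x$. By the arcsine formula, the expected margin of victory is at least $cr^{\frac{d+2}2}$. On the other hand, each sign cluster votes as a block, by tossing its own fair coin. The *upper* bound in (1.1) then shows that the votes of clusters much smaller than $r^{\frac{d+2}2}$ nearly cancel. So the margin comes from large clusters, which is the lower bound in (1.1). Holding the vote in many smaller cells gives (1.2).

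For Theorem 1.2 we condition on a cluster above a positive level. A vertex outside that cluster is then at least as likely to be below the level as above it. Hence the volume of the cluster is at least the conditional expectation of the margin.

Several ingredients come from earlier work. Writing a magnetization as a signed sum of cluster volumes, and discarding small clusters in $L^2$, is the approach of Camia and Newman [6] to the planar Ising model; see [1] for the planar free field. For Bernoulli percolation, hyperscaling relations of this kind go back to [2]. The variance comparison (3.3) is in the spirit of Newman [15]. The upper bounds follow [9, 11]. Section 5 keeps the notion of a hub from [11], and Lemma 5.1 is a form of the change-of-level identities of [8, 9]. We use no result of [11]. As there, the one-arm estimate is an input; some such input is needed, since Theorem 1.1 is false for $d>6$.

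Section 2 states the results on general graphs. Section 3 recalls three standard facts and proves the upper bounds. Section 4 completes the proof of Theorem 1.1, and Section 5 proves Theorem 1.2. The appendix, which is needed for neither, recovers two further bounds of [11] on $M_r^a$.

Constants $c,C\in(0,\infty)$ may change from line to line, and numbered constants are fixed. All depend only on the exponents and constants in the hypotheses below.

## 2 Setting and general results

Let $(G,\lambda)$ be a connected, locally finite, transient weighted graph with a metric $d$. Let $\lambda_x=\sum_y\lambda_{x,y}$, and let $g$ be the Green function of the random walk, normalized to be symmetric. The metric graph $\widetilde{\mathcal G}$ is obtained by replacing each edge $\{x,y\}$ with a cable of length $1/(2\lambda_{x,y})$. The free field $\varphi$ is the continuous centered Gaussian field on $\widetilde{\mathcal G}$ whose covariance is the Green function of the diffusion on $\widetilde{\mathcal G}$, which extends $g$.

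Let $B(x,r)=\{y\in G:d(x,y)\le r\}$, and let $\widetilde B(x,r)$ be this set together with the cables joining two of its vertices. Let $\mathcal K^a(x)$ be the component of $x$ in $\{\varphi\ge a\}$, which is empty if $\varphi_x<a$. We fix an arbitrary vertex $0$ and omit it from the notation. We set $|K|=|K\cap G|$, and $M_r^a$ is the largest volume of a component of $\{\varphi\ge a\}\cap\widetilde B(r)$.

We make the assumptions of [11]. For some $0<\nu<\alpha$, all $x,y\in G$ and all $r\ge1$,
$$\lambda_{x,y}\ge c\lambda_x\quad\text{if }x\sim y,\tag{$p_0$}$$
$$cr^\alpha\le\sum_{z\in B(x,r)}\lambda_z\le Cr^\alpha,\tag{$V_\alpha$}$$
$$c(1\vee d(x,y))^{-\nu}\le g(x,y)\le C(1\vee d(x,y))^{-\nu},\tag{$G_\nu$}$$
$$\mathbb P\big(\mathcal K^0(x)\not\subset\widetilde B(x,r)\big)\le Cr^{-\nu/2}.\tag{Arm}$$
They hold on $\mathbb Z^d$, $d\in\{3,4,5\}$, with $\alpha=d$ and $\nu=d-2$. There (Arm) is [3, Theorem 1.1].

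Since $1/g(x,x)\le\lambda_x\le C$, the cardinality $|B(x,r)|$ is of order $r^\alpha$. Since $g(x,y)\ge c\,g(y,y)$ for $x\sim y$, neighbors are at bounded distance. Put
$$D=\alpha-\frac\nu2,\qquad\theta=\frac{\nu}{2\alpha-\nu}\in(0,1),\qquad\text{so that}\quad D\theta=\frac\nu2,\quad D(1-\theta)=\alpha-\nu,\quad D(1+\theta)=\alpha.$$
A sum over dyadic annuli gives
$$\sum_{y\in B(x,r)}g(x,y)\le Cr^{\alpha-\nu},\qquad\sum_{x,y\in B(r)}g(x,y)\le Cr^{2D}.\tag{2.1}$$

**Theorem 2.1.** *For all $n,r\ge1$ and $1\le t\le r^D$,*
$$\mathbb P(|\mathcal K^0|\ge n)\le Cn^{-\theta}\qquad\text{and}\qquad\mathbb P\big(r^D/t\le M_r^0\le tr^D\big)\ge1-Ct^{-c}.$$

**Theorem 2.2.** *For all $a\in[-1,1]$ and $n\ge1$,*
$$\mathbb P(n\le|\mathcal K^a|<\infty)\ge cn^{-\theta}\exp\big\{-C|a|^{2-\frac\nu\alpha}n^{\frac\nu\alpha}\big\}.$$

**Theorem 2.3.** *For all $a\in[-1,1]$ and $r\ge1$,*
$$\mathbb P\big(M_r^a\ge c(|a|\vee r^{-\nu/2})r^\alpha\big)\ge c\exp\{-C(a\vee0)^2r^\nu\}.\tag{2.2}$$
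*Moreover, if $t\ge1$ and $r^D\ge Ct$, then*
$$\mathbb P(M_r^0<r^D/t)\le\exp\{-ct^{2\theta}\}.\tag{2.3}$$

The last two statements are Theorems 2.2 and 2.5 of [11]. On $\mathbb Z^d$ we have $D=\frac{d+2}2$ and $\theta=\frac{d-2}{d+2}$, so Theorems 2.1 and 2.2 imply Theorems 1.1 and 1.2. For the lower bound in (1.1) we give a direct proof, so that Theorem 1.1 rests on Sections 3 and 4 alone.

## 3 Preliminaries

**3.1. Three standard facts.** For $x\in G$, let $s_x=\operatorname{sgn}\varphi_x$, and let $\mathcal C_x$ be the *sign cluster* of $x$, that is, its component in $\{\varphi\ne0\}$. Almost surely, $\mathcal K^0(x)$ is the closure of $\mathcal C_x$ if $s_x=1$ and is empty otherwise. By symmetry, (Arm) also holds for $\mathcal C_x$.

First, conditionally on $|\varphi|$, the signs of distinct sign clusters are independent and uniform [14, Section 3]. In particular,
$$\mathbb E\big[s_xs_y\,\big|\,|\varphi|\big]=1\{y\in\mathcal C_x\}.\tag{3.1}$$

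Second, if $(\xi,\xi')$ is a centered Gaussian pair with correlation $\varrho\ge0$, then
$$\mathbb E[\operatorname{sgn}\xi\operatorname{sgn}\xi']=\tfrac2\pi\arcsin\varrho\in\big[\tfrac2\pi\varrho,\varrho\big].\tag{3.2}$$
As in [14], these two facts give $\mathbb P(y\in\mathcal C_x)=\mathbb E[s_xs_y]\le Cg(x,y)$.

Third, nondecreasing square-integrable functions $U,U'$ of a Gaussian vector with nonnegative covariances satisfy $\operatorname{Cov}(U,U')\ge0$ [16]. Hence
$$\operatorname{Var}U\le\operatorname{Var}(U+U').\tag{3.3}$$

**3.2. Upper bounds.**

**Lemma 3.1.** *For all $x\in G$, $n>0$ and $r\ge1$,*
$$\mathbb P(|\mathcal C_x|\ge n)\le Cn^{-\theta},\qquad\mathbb E\big[|\mathcal C_x|;|\mathcal C_x|<n\big]\le Cn^{1-\theta},\qquad\mathbb E[(M_r^0)^2]\le Cr^{2D}.$$

*Proof.* The first bound is trivial for $n<1$. For $n\ge1$ take $\rho=n^{1/D}$. By (Arm), Markov's inequality and (2.1),
$$\mathbb P(|\mathcal C_x|\ge n)\le C\rho^{-\nu/2}+\frac1n\sum_{y\in B(x,\rho)}\mathbb P(y\in\mathcal C_x)\le C\rho^{-\nu/2}+\frac{C\rho^{\alpha-\nu}}n\le Cn^{-\theta}.$$
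Integrating gives the second bound. The third follows from (2.1) and $(M_r^0)^2\le\sum_{x,y\in B(r)}1\{y\in\mathcal C_x\}$. ∎

This proves the upper bounds in Theorems 1.1 and 2.1, since $\mathbb P(M_r^0>tr^D)\le Ct^{-2}$ by Markov's inequality.

## 4 Volume at the critical level

Fix $n>0$. For a finite set $A\subset G$, define
$$T_A=\sum_{x\in A}s_x,\qquad R_A=\sum_{x\in A}s_x1\{|\mathcal C_x|<n\},\qquad V_A=\big|\{x\in A:|\mathcal K^0(x)|\ge n\}\big|.$$
Thus $T_A$ is the margin of the vote in $A$, and $R_A$ is the part due to small clusters. The remaining positive votes are counted by $V_A$, so
$$T_A^+\le V_A+|R_A|,\qquad\text{where }T_A^+=T_A\vee0.\tag{4.1}$$

**Lemma 4.1.** *If $A$ is contained in a ball of radius $\rho\ge1$, then*
$$\mathbb E[T_A^+]\ge c|A|\rho^{-\nu/2}\qquad\text{and}\qquad\mathbb E[R_A^2]\le C|A|n^{1-\theta}.$$

*Proof.* Let $S=\sum_{x\in A}\varphi_x$. By $(G_\nu)$, $\operatorname{Var}S\ge c|A|^2\rho^{-\nu}$. By symmetry and (3.2),
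$$2\mathbb E[T_A^+]=\mathbb E|T_A|\ge\sum_{x\in A}\mathbb E[s_x\operatorname{sgn}S]\ge c\sum_{x\in A}\frac{\operatorname{Cov}(\varphi_x,S)}{\sqrt{\operatorname{Var}S}}=c\sqrt{\operatorname{Var}S}.$$
This is the first bound. The sign clusters are functions of $|\varphi|$, so (3.1) gives
$$\mathbb E[R_A^2]=\sum_{x\in A}\mathbb E\big[|\mathcal C_x\cap A|;|\mathcal C_x|<n\big],$$
and Lemma 3.1 gives the second bound. ∎

*Proof of the lower bound in (1.1).* Take $A=B(\rho)$ with $\rho=Nn^{1/D}$ and $N\geq1$. By translation invariance, (4.1) and Lemma 4.1,
$$|A|\,\mathbb P(|\mathcal K^0|\ge n)=\mathbb E[V_A]\ge c\rho^D-C\rho^{\frac\alpha2}n^{\frac{1-\theta}2}=\big(c-CN^{-\frac{\alpha-\nu}2}\big)\rho^D.$$
For a large constant $N$, this gives $\mathbb P(|\mathcal K^0|\ge n)\ge c\rho^{-\nu/2}\geq c'n^{-\theta}$. ∎

*Proof of the lower bound on $M_r^0$ in Theorems 1.1 and 2.1.* We may assume $r\ge2$, since otherwise $t$ is bounded. Let
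$$n=r^D/t,\qquad\rho=rt^{-\frac1{2D}}\in[1,r].$$
Using a maximal $\rho$-separated subset, partition $B(r/2)$ into cells $A_1,\dots,A_k$, each contained in a ball of radius $\rho$. By volume growth, $k\le C(r/\rho)^\alpha=Ct^{\frac{1+\theta}2}$.

Let $U=\sum_iT_{A_i}^+$. Both $U$ and $T_{B(r/2)}-U=\sum_i(T_{A_i}\wedge0)$ are nondecreasing in $\varphi$. Hence Lemma 4.1, (3.3) and (2.1) give
$$m:=\mathbb E[U]\ge cr^\alpha\rho^{-\nu/2}=ct^{\theta/2}r^D,\qquad\operatorname{Var}U\le\mathbb E\big[T_{B(r/2)}^2\big]\le Cr^{2D}.$$

Let $W$ be the number of $x\in B(r/2)$ with $\mathcal K^0(x)\not\subset\widetilde B(x,r/2)$, and let $R=\sum_i|R_{A_i}|$. By (Arm), Lemma 4.1 and the Cauchy–Schwarz inequality,
$$\mathbb E[W]\le Cr^D\le Ct^{-\theta/2}m,\qquad\mathbb E[R]\le C\big(kr^\alpha n^{1-\theta}\big)^{1/2}\le Ct^{\frac{3\theta-1}4}r^D\le Ct^{-\frac{1-\theta}4}m.$$

If $M_r^0<n$, then no cluster $\mathcal K^0(x)$ of volume at least $n$ is contained in $\widetilde B(r)$. In that case $\sum_iV_{A_i}\le W$, and (4.1) yields $U\le W+R$. By the inequalities of Chebyshev and Markov,
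$$\mathbb P(M_r^0<n)\le\mathbb P(U\le m/2)+\mathbb P(W+R\ge m/2)\le C\big(t^{-\theta}+t^{-\theta/2}+t^{-\frac{1-\theta}4}\big).\qquad∎$$

Theorems 1.1 and 2.1 are now proved.

## 5 Volume away from the critical level

**5.1. Capacity and the Markov property.** Let $X$ be the diffusion on $\widetilde{\mathcal G}$, with law $P_x$ and expectation $E_x$. For a compact set $H$ with finitely many components, let $\tau_H$ be its hitting time. Then
$$h_H(x):=P_x(\tau_H<\infty)=\sum_zg(x,z)e_H(z),$$
where the equilibrium measure $e_H$ has finite support in $\partial H$ and total mass $\operatorname{cap}(H)$; see [8, Section 2]. For $x\in G$, the function $g(x,\cdot)$ is affine on each cable. So if $H\subset\widetilde B(r)$ with $r\geq1$, then $(G_\nu)$ gives
$$h_H(x)\ge cr^{-\nu}\operatorname{cap}(H)\quad(x\in B(r)),\qquad h_H(y)\le Cd(0,y)^{-\nu}\operatorname{cap}(H)\quad(y\in G\setminus B(2r)).\tag{5.1}$$
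In particular $\operatorname{cap}(H)\le Cr^\nu$. The explicit law of the cluster capacity [8, Theorem 3.7] implies
$$cs^{-1/2}\le\mathbb P\big(\operatorname{cap}(\mathcal K^0(x))\ge s\big)\le Cs^{-1/2}\qquad(x\in G,\ s\ge1).\tag{5.2}$$

Let $\psi^H$ denote the free field vanishing on $H$. Its covariance is the Green function killed on $H$, which lies between $0$ and $g$.

We use the strong Markov property [14, Section 3] in the following form. Let $\chi=\psi^H+bh_H$ with $b\in\mathbb R$, where $H=\emptyset$ gives $\varphi$. Let $K\supset H$ be a random compact set with finitely many components, such that $\{K\subset O\}$ is determined by $\chi|_O$ for every open $O$. Let $\mathcal F_K$ be generated by $K$ and $\chi|_K$. Then, given $\mathcal F_K$,
$$\chi\text{ has the law of }\eta+\psi^K,\qquad\text{where }\eta(x)=E_x[\chi(X_{\tau_K});\tau_K<\infty].\tag{5.3}$$
This applies to deterministic sets and to the compact level-set clusters used below.

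**5.2. Changing the level.** Let $r_0\ge1$ be a constant bounding the distance between neighbors.

**Lemma 5.1.** *Let $r\ge r_0$ and $b\in\mathbb R$, and let $\mathcal E$ be a measurable family of nonempty subsets of $\widetilde B(r)$. Then*
$$\mathbb P(\mathcal K^b\in\mathcal E)=\mathbb P(\mathcal K^{-b}\in\mathcal E)\ge e^{-Cb^2r^\nu}\,\mathbb P(\mathcal K^0\in\mathcal E).$$

*Proof.* Let $B=B(2r)$ and $\ell=\sum_ye_B(y)\varphi_y$. Then $\operatorname{Cov}(\varphi_x,\ell)=h_B(x)$ and $\operatorname{Var}\ell=\operatorname{cap}(B)\le Cr^\nu$. The function $h_B$ equals $1$ on a neighborhood of $\widetilde B(r)$. So $\{\mathcal K^b\in\mathcal E\}$ is the event $\{\mathcal K^0\in\mathcal E\}$ for the field $\varphi-bh_B$, and the Cameron–Martin formula gives
$$\mathbb P(\mathcal K^b\in\mathcal E)=e^{-b^2\operatorname{cap}(B)/2}\,\mathbb E\big[e^{-b\ell};\mathcal K^0\in\mathcal E\big].$$
Now flip the sign of every sign cluster except $\mathcal C_0$. This preserves $\mathbb P$ and $\mathcal K^0$. On $\{\mathcal K^0\in\mathcal E\}$ it turns $\ell$ into $-\ell$, because $e_B$ vanishes on $B(r)$. We may therefore replace $e^{-b\ell}$ by $\cosh(b\ell)$, which is even in $b$ and at least $1$. ∎

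Call a compact connected set $H$ an *$r$-hub at $x$* if $x\in H\subset\widetilde B(x,r)$ and $\operatorname{cap}(H)\ge\varepsilon r^\nu$. By (5.2) and (Arm), if $\varepsilon r^\nu\geq1$, then $\mathcal K^0(x)$ is an $r$-hub at $x$ with probability at least $(c\varepsilon^{-1/2}-C)r^{-\nu/2}$. Fix $\varepsilon$ so that the bracket is at least $1$, and enlarge $r_0$ so that $\varepsilon r_0^\nu\ge1$. Lemma 5.1 then gives
$$\mathbb P\big(\mathcal K^b(x)\text{ is an }r\text{-hub at }x\big)\ge r^{-\nu/2}e^{-Cb^2r^\nu}\qquad(r\ge r_0,\ b\in\mathbb R).\tag{5.4}$$

**5.3. The conditional vote.**

**Proposition 5.2.** *There are constants $\kappa,L,C_1\ge1$ and $c_1\in(0,1]$ with the following property. Let $r\ge r_0$, let $H$ be an $r$-hub at $0$, let $a\in[C_1r^{-\nu/2},1]$, and put $\chi=\psi^H+\kappa ah_H$. Then the component $K$ of $H$ in $\{\chi\ge a\}\cap\widetilde B(Lr)$ satisfies*
$$\mathbb P(|K|\ge c_1ar^\alpha)\ge\tfrac12.$$

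*Proof.* Take $L\ge4$. Let $\Gamma$ be the set of vertices of $B(Lr)$ with a neighbor outside $B(Lr)$, and let $\tau=\tau_\Gamma$. For $x\in B(r)$, (5.1) gives
$$u(x):=P_x(\tau_H<\tau)\ge h_H(x)-\max_\Gamma h_H\ge(c-CL^{-\nu})r^{-\nu}\operatorname{cap}(H).$$
We can thus fix $L$ and $\kappa$ so that $\kappa u\ge2$ on $B(r)$. For $x\in B(r)$, define
$$\chi'_x=\chi_x-E_x[\chi(X_\tau);\tau<\tau_H],\qquad Y=\sum_{x\in B(r)}\tanh(\chi'_x-a).$$
By (5.3) for the set $H\cup\Gamma$, the field $\chi'$ has the law of $\psi^{H\cup\Gamma}+\kappa au$ on $B(r)$.

We first estimate $Y$. The variable $\chi'_x-a$ is Gaussian, with mean in $[a,\kappa]$ and variance at most $C$. For a centered Gaussian $\xi$ of variance at most $C$, the map $\mu\mapsto\mathbb E\tanh(\mu+\xi)$ vanishes at $0$ and has derivative at least $c$ on $[0,\kappa]$. Moreover, both $\tanh v$ and $v-\tanh v$ are nondecreasing in $v$. Using (3.3) and (2.1), we obtain, for a suitable $c_1$,
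$$\mathbb E[Y]\ge2c_1ar^\alpha,\qquad\operatorname{Var}Y\le\operatorname{Var}\sum_{x\in B(r)}\chi'_x\le Cr^{2D}.\tag{5.5}$$

We now claim that
$$\mathbb E[Y\mid\mathcal F_K]\le|K|.\tag{5.6}$$
Each vertex of $K$ contributes at most $1$ to $Y$. Let $x\in B(r)\setminus K$, and let $\eta\ge0$ be as in (5.3). If the diffusion from $x$ hits $K$ before time $\tau$, then by continuity it does so at a point where $\chi=a$. Also $\tau\le\tau_K$ implies $\tau<\tau_H$, since $H\subset K$ and $H\cap\Gamma=\emptyset$. Therefore
$$\eta(x)=aP_x(\tau_K<\tau)+E_x[\eta(X_\tau);\tau\le\tau_K]\le a+E_x[\eta(X_\tau);\tau<\tau_H].$$
In other words, given $\mathcal F_K$, the Gaussian variable $\chi'_x-a$ has nonpositive mean. As $\tanh$ is odd and increasing, $\mathbb E[\tanh(\chi'_x-a)\mid\mathcal F_K]\le0$. This proves (5.6).

The bounds (5.5) also hold for $\mathbb E[Y\mid\mathcal F_K]$. Hence (5.6) and Chebyshev's inequality give $\mathbb P(|K|<c_1ar^\alpha)\le C/(a^2r^\nu)$, which is at most $\frac12$ if $C_1$ is large. ∎

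*Proof of Theorem 2.2.* Letting $r\to\infty$ in Lemma 5.1 shows that $\mathbb P(n\le|\mathcal K^a|<\infty)$ is even in $a$. So we may assume $a\ge0$, and then $|\mathcal K^a|<\infty$ almost surely by (Arm). By monotonicity in $n$, we may also assume $n\ge C$. Define $b$ and $r$ by
$$b=a\vee C_1^2n^{-\theta}\le1,\qquad c_1br^\alpha=n.$$
Then $r_0\le r\le Cn^{1/D}$. Since $b^2r^\nu=c_1^{-\nu/\alpha}(bn^\theta)^{2-\nu/\alpha}$, we also have
$$C_1^2\le b^2r^\nu\le C+Ca^{2-\frac\nu\alpha}n^{\frac\nu\alpha}.$$

Condition on $\mathcal K^{\kappa b}=H$, where $H$ is an $r$-hub at $0$. We have $\varphi\ge\kappa b$ on $H$, with equality on $\partial H$. By (5.3), outside $H$ the field has the law of $\psi^H+\kappa bh_H$. Proposition 5.2, applied at level $b$, shows that $|\mathcal K^b|\ge n$ with conditional probability at least $\frac12$. Since $\mathcal K^b\subset\mathcal K^a$, (5.4) yields
$$\mathbb P(|\mathcal K^a|\ge n)\ge\tfrac12r^{-\nu/2}e^{-Cb^2r^\nu}\ge cn^{-\theta}\exp\big\{-Ca^{2-\frac\nu\alpha}n^{\frac\nu\alpha}\big\}.\qquad∎$$

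## Appendix: Further bounds on the largest cluster

We prove Theorem 2.3. The second moment computation below follows [11, Lemma 4.2], and is the only place where loop soups appear.

**Proposition A.1.** *There are $c_2,C_2\in(0,\infty)$ such that, for $r\ge C$, $b\in[C_2r^{-\nu/2},1]$ and $a\ge-b$,*
$$\mathbb P(M_r^a\ge c_2br^\alpha)\ge c\exp\{-C(a+b)^2r^\nu\}.$$

*Proof.* Let $\rho=r/(L+1)$ and $F=\{M_r^{-b}\ge c_1(b/\kappa)\rho^\alpha\}$. Choose $C_2$ so that $b/\kappa\ge C_1\rho^{-\nu/2}$. Let $J_x$ be the event that $\mathcal K^0(x)$ is a $\rho$-hub at $x$, and let $Z=\sum_{x\in B(\rho)}1_{J_x}$.

Given $\mathcal K^0(x)=H$, the field is nonnegative on $H$ and is a copy of $\psi^H$ elsewhere. So $\{\varphi\ge-b\}$ contains $\{\psi^H+bh_H\ge b/\kappa\}$. Proposition 5.2, centered at $x$, gives $\mathbb P(F\mid J_x)\ge\frac12$. With (5.4) we get $\mathbb E[Z1_F]\ge c\rho^D$.

The sign clusters of $\varphi$ have the law of the clusters of the loop soup of intensity $\frac12$, and those of $\psi^H$ are obtained by keeping only the loops avoiding $H$ [14, Proposition 2.1]. Hence the sign cluster of $y$ for $\psi^H$ is stochastically dominated by $\mathcal C_y$. Conditioning on $\mathcal K^0(x)$ and using (5.2) twice, we find
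$$\mathbb P(J_x\cap J_y)\le\mathbb P(y\in\mathcal C_x)+C\rho^{-\nu}.$$
Thus $\mathbb E[Z^2]\le C\rho^{2D}$ by (2.1), and $\mathbb P(F)\ge\mathbb E[Z1_F]^2/\mathbb E[Z^2]\ge c$.

Finally, $h_{B(r)}=1$ on $\widetilde B(r)$. So for $c_2=c_1\kappa^{-1}(L+1)^{-\alpha}$, the event $\{M_r^a\ge c_2br^\alpha\}$ is the event $F$ for the field $\varphi-(a+b)h_{B(r)}$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$\mathbb P(F)^2\le\mathbb P(M_r^a\ge c_2br^\alpha)\,e^{(a+b)^2\operatorname{cap}(B(r))}.\qquad∎$$

*Proof of (2.2).* For $r\ge C$, take $b=|a|\vee C_2r^{-\nu/2}$ and note that $0\le a+b\le2(a\vee0)+C_2r^{-\nu/2}$. For bounded $r$, use $\mathbb P(M_r^a\ge1)\ge\mathbb P(\varphi_0\ge1)\ge c$. ∎

For (2.3) we use the Gaussian Hölder inequality [7, Theorem 1]. Let $(\xi_1,\dots,\xi_k)$ be centered jointly Gaussian vectors with covariance matrix $\Sigma$, and let $\Sigma_0$ be the block-diagonal part of $\Sigma$. If $\Sigma\le p\Sigma_0$ as quadratic forms, then for nonnegative measurable $f_i$,
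$$\mathbb E\prod_if_i(\xi_i)\le\prod_i\mathbb E[f_i(\xi_i)^p]^{1/p}.\tag{A.1}$$

*Proof of (2.3).* Let $\rho=rt^{-1/D}\ge C$. Take a maximal family $z_1,\dots,z_k$ in $B(r-\rho)$ with mutual distances greater than $4\rho$, so that $k\ge c(r/\rho)^\alpha$. Let $B_i=B(z_i,\rho)$, and let $F_i$ be the event that all components of $\{\varphi\ge0\}\cap\widetilde B(z_i,\rho)$ have volume less than $\rho^D=r^D/t$. Proposition A.1, with $a=0$ and $b=(C_2\vee c_2^{-1})\rho^{-\nu/2}$, gives $\mathbb P(F_i)\le1-c$.

Put $\xi_i=\varphi|_{B_i}$. The strong Markov property of $X$ gives $\Sigma=\Sigma_0Q$, where
$$Q(x,y)=P_y\big(\tau_{B_i}<\infty,\ X_{\tau_{B_i}}=x\big)\qquad\text{for }x\in B_i,\ y\in\textstyle\bigcup_jB_j.$$
This matrix is nonnegative. By (5.1) and a sum over dyadic annuli, its column sums satisfy $\sum_ih_{B_i}(y)\le p:=C(r/\rho)^{\alpha-\nu}$, and $p\geq1$. Its eigenvalues are therefore at most $p$, which means that $\Sigma\le p\Sigma_0$.

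Given $\varphi|_G$, the fields on different cables are independent bridges. So the $F_i$ are conditionally independent, with conditional probabilities of the form $f_i(\xi_i)\in[0,1]$. Now (A.1) gives
$$\mathbb P(M_r^0<r^D/t)\le\mathbb P\Big(\bigcap_iF_i\Big)\le(1-c)^{k/p}\le e^{-c'(r/\rho)^\nu}=e^{-c't^{2\theta}}.\qquad∎$$

## References

[1] J. Aru, T. Lupu, A. Sepúlveda. Excursion decomposition of the 2D continuum Gaussian free field. arXiv:2304.03150.

[2] C. Borgs, J. T. Chayes, H. Kesten, J. Spencer. Uniform boundedness of critical crossing probabilities implies hyperscaling. *Random Structures Algorithms* 15 (1999).

[3] Z. Cai, J. Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397.

[4] Z. Cai, J. Ding. Quasi-multiplicativity and regularity for metric graph Gaussian free fields. arXiv:2412.05706.

[5] Z. Cai, J. Ding. Incipient infinite clusters and volume growth for Gaussian free fields and loop soups on metric graphs. arXiv:2412.05709.

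[6] F. Camia, C. M. Newman. Ising (conformal) fields and cluster area measures. *Proc. Natl. Acad. Sci. USA* 106 (2009).

[7] W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015).

[8] A. Drewitz, A. Prévost, P.-F. Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. *Probab. Theory Related Fields* 183 (2022).

[9] A. Drewitz, A. Prévost, P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. *Invent. Math.* 232 (2023).

[10] A. Drewitz, A. Prévost, P.-F. Rodriguez. Critical one-arm probability for the metric Gaussian free field in low dimensions. arXiv:2405.17417.

[11] A. Drewitz, A. Prévost, P.-F. Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.

[12] A. Drewitz, A. Prévost, P.-F. Rodriguez. Fractal dimension of critical Gaussian free field sign clusters. arXiv:2610.03703.

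[13] Y. Gao. Critical one-arm probabilities for metric-graph loop soups in dimensions $d\ge3$. arXiv:2611.06298.

[14] T. Lupu. From loop clusters and random interlacements to the free field. *Ann. Probab.* 44 (2016).

[15] C. M. Newman. Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* 74 (1980).

[16] L. D. Pitt. Positively correlated normal variables are associated. *Ann. Probab.* 10 (1982).

[17] W. Werner. On clusters of Brownian loops in $d$ dimensions. In *In and Out of Equilibrium 3*, Birkhäuser (2021).

[18] W. Zhang. The fate of universal tightness for critical Gaussian free field clusters. arXiv:2611.37885.
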